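\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Tc}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Discrete uniformization and Brownian motion]{Discrete harmonic uniformization, spanning trees and Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted graph filling a closed surface of genus $g\ge2$ selects the hyperbolic metric in which its Dirichlet energy is least. We show that this discrete uniformization converges to the classical one whenever the random walks on the graphs converge to Brownian motion up to a time change. We also give a sharp lower bound for the least energy in terms of the tree entropies of the graph and its dual. If the selected metrics converge, then the bound is asymptotically attained if and only if the walks converge to Brownian motion. No assumption is made on degrees, weights or shapes of faces.
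\end{abstract}

\maketitle

\section{Introduction}

The theorem of Rodin and Sullivan \cite{RS} says that circle packings approximate the Riemann map, and it justifies regarding circle packing as a discrete uniformization. Kajigaya and Tanaka \cite{KT} introduced another discrete uniformization, based on harmonic maps from weighted graphs. In this article we prove the corresponding convergence theorem. We also show that a single number attached to a graph detects whether its random walk is close to Brownian motion.

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $A=4\pi(g-1)$ be its hyperbolic area. Let $X=(V,E,m)$ be a connected finite graph with weights $m:E\to(0,\infty)$; loops and multiple edges are allowed. Each edge is a copy of $[0,1]$ and is counted once in sums. The \emph{energy} of $f:X\to S$ in a hyperbolic metric $G$ is
\[
E_G(f):=\sum_{e\in E}m(e)\int_0^1\|f_e'(t)\|_G^2\,dt .
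\]
Fix a $\pi_1$-surjective map $\iota:X\to S$. By \cite{KT}, the energy has a minimum $\Ec(X)$ over all $G$ and all $f$ homotopic to $\iota$. The minimizer $(h,G_X)$ is unique up to isotopy, and we call it the \emph{optimal pair}. We say that $X$ \emph{fills} $S$ if $\iota$ is an embedding and the complementary regions, called faces, are disks.

The random walk on $X$ leaves a vertex along an edge $e$ with probability proportional to $m(e)$. Maps $\iota_n:X_n\to(S,G)$ satisfy the \emph{invariance principle} if the edges shrink and the walks, from arbitrary starting points, converge to Brownian motion up to a time change (Definition \ref{def:IP}). This property depends only on the conformal class of $G$.

\begin{theorem}\label{thm:conv}
Let $\iota_n:X_n\to S$ be $\pi_1$-surjective maps which satisfy the invariance principle on a closed hyperbolic surface $(S,G)$, and let $(h_n,G_n)$ be the optimal pairs. Then $[G_n]\to[G]$ in the Teichm\"uller space $\Tc(S)$. If the representatives are chosen so that $G_n\to G$ smoothly, then $\sup_{X_n}d(h_n,\iota_n)\to0$.
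\end{theorem}

The graphs in Theorem \ref{thm:conv} need not be embedded. Suppose now that $X$ fills $S$, and let $X^*$ be the dual graph with weights $1/m$. Write $\tau(X)=\sum_T\prod_{e\in T}m(e)$, where $T$ runs over the spanning trees. Take a tower of finite normal covers $S^{(k)}\to S$, of degrees $N_k$, whose fundamental groups have trivial intersection. Let $X^{(k)}$ be the lift of $X$ to $S^{(k)}$, and $\wt X$ its lift to the universal cover. The limit
\[
\ent(X):=\lim_{k\to\infty}N_k^{-1}\log\tau(X^{(k)})
\]
exists and is independent of the tower; it is Lyons's tree entropy of $\wt X$ per fundamental domain. We define the \emph{conductivity} $\kappa(X)$ and the \emph{defect} $\Dc(X)$ by
\[
\log\kappa(X):=\frac{\ent(X^*)-\ent(X)+\sum_{e}\log m(e)}{2g-2},
\qquad
\Dc(X):=\log\frac{\Ec(X)}{8\pi(g-1)\,\kappa(X)} .
\]
Note that $\kappa(X)\kappa(X^*)=1$, and that $\Dc(X)$ does not change when all weights are multiplied by a constant. Let $R^F(e)$ and $R^W(e)$ be the free and wired effective resistances in $\wt X$ between the endpoints of a lift of $e$.

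\begin{theorem}\label{thm:ineq}
Suppose that $X$ fills $S$. For any hyperbolic metric and any $f\simeq\iota$ which maps each edge $e$ to a geodesic of length $\ell_e$,
\begin{equation}\label{eq:logcosh}
\pi(g-1)\,\kappa(X)\le\sum_{e\in E}m(e)\log\cosh\frac{\ell_e}2 .
\end{equation}
In particular $\Dc(X)>0$. The infimum of $\Dc$ over all graphs filling $S$ is $0$. The edge lengths of the optimal pair satisfy
\begin{equation}\label{eq:lengths}
\sum_{e\in E}m(e)\left(\frac{\ell_e}{\sqrt{\Ec(X)}}-\sqrt{\frac{R^F(e)-R^W(e)}{2g-2}}\right)^{2}\le\Dc(X).
\end{equation}
\end{theorem}

Applying this to $X$ and to $X^*$ gives $\Ec(X)\Ec(X^*)>(2A)^2$, an inequality which involves finite graphs only. Our main result identifies the sequences which asymptotically attain these bounds.

\begin{theorem}\label{thm:main}
Let $X_n$ be weighted graphs filling $S$, with optimal pairs $(h_n,G_n)$. For a hyperbolic metric $G$ on $S$, the following are equivalent.
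\begin{itemize}
\item[(i)] Some maps $X_n\to S$ homotopic to the inclusions satisfy the invariance principle on $(S,G)$.
\item[(ii)] $[G_n]\to[G]$ and $\Dc(X_n)\to0$.
\item[(iii)] $[G_n]\to[G]$ and $\Ec(X_n)\Ec(X_n^*)\to64\pi^2(g-1)^2$.
\end{itemize}
In this case, if we choose $G_n\to G$ smoothly, the maps $h_n$ satisfy the invariance principle. Moreover, for every $\psi\in C^1(S)$,
\begin{equation}\label{eq:dirichlet}
\frac1{\kappa(X_n)}\sum_e m(e)\big(\psi(h_n(e_1))-\psi(h_n(e_0))\big)^2\longrightarrow\int_S\|d\psi\|_G^2\,dA_G ,
\end{equation}
where $e_0,e_1$ are the endpoints of $e$.
\end{theorem}

A small defect forces Brownian behavior even if the metrics degenerate or the genus grows.

\begin{theorem}\label{thm:uniform}
Let $X_n$ fill surfaces $S_n$ of arbitrary genera at least two, and suppose that $\Dc(X_n)\to0$. There are sets $\Omega_n\subset(S_n,G_{X_n})$, of relative area at least $1-5\Dc(X_n)^{1/4}$, with the following property. For any locally isometric coverings $\HH\to(S_n,G_{X_n})$ which send a fixed point $p_0$ into $\Omega_n$, the lifted optimal maps $\wt X_n\to\HH$ satisfy the invariance principle.
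\end{theorem}

These results are modeled on the work of Kotani and Sunada \cite{KS1,KS2} for flat tori. Their standard realization has three descriptions: it minimizes the energy, it is given by linear algebra, and it makes the random walk asymptotically isotropic. Kajigaya and Tanaka carried the first description over to hyperbolic surfaces, and pointed to nonlinearity as an obstacle to a direct construction. Theorems \ref{thm:ineq} and \ref{thm:main} supply the other two descriptions in the limit of small defect. In particular, \eqref{eq:lengths} recovers the hyperbolic lengths from linear potential theory on $\wt X$.

Lam \cite{Lam} proved that optimal pairs correspond to weighted Delaunay decompositions; see also Fillastre and Prosanov \cite{FP}. Gaster, Loustau and Monsaingeon \cite{GLM} proved convergence of discrete harmonic maps into a fixed target, for meshes whose weights approximate the Laplacian. We know of no earlier general convergence theorem for the optimal metrics. Convergence of planar random walks or harmonic functions is known for orthodiagonal maps \cite{GJN} and for ergodic scale-free environments \cite{GMS}. Basok, Chelkak, Laslier and Russkikh \cite{BCLR} proved it for harmonic functions on Tutte embeddings whose Maxwell--Cremona potentials have a uniformly convex limit. Those theorems start from hypotheses on an embedding or on the law of the graph. The conditions in Theorem \ref{thm:main} are intrinsic, and they are also necessary. We do not obtain a rate for the convergence of the walks, nor do we study their time parametrization.

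Our approach compares discrete and continuous harmonic $1$-forms on the covers $S^{(k)}$. The determinant of the discrete period form is a ratio of spanning tree counts, and its trace is bounded by the energy because Bergman metrics converge to the hyperbolic metric. The latter fact is Kazhdan's theorem (see \cite{Rh,BSW}, and \cite{SW} for metric graphs). Theorem \ref{thm:ineq} then comes from the inequality of arithmetic and geometric means. A refinement in the manner of Berezin \cite{Ber} shows that a small defect makes the energy nearly equidistributed. This forces Lam's dual polyhedron to be close to the hyperboloid, and the invariance principle follows.

The paper is arranged as follows. In Section \ref{sec:prelim} we state three propositions and deduce Theorems \ref{thm:main} and \ref{thm:uniform}. Section \ref{sec:conv} contains the proof of Theorem \ref{thm:conv}, and Section \ref{sec:lower} that of Theorem \ref{thm:ineq}. Section \ref{sec:walk} treats the random walks and Section \ref{sec:ex} gives examples. In the Appendix we construct the dual polyhedron for an arbitrary filling graph.

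\section{The defect and the invariance principle}\label{sec:prelim}

\subsection{Discrete harmonic maps}
A map $f:X\to(S,G)$ is \emph{harmonic} if each $f_e$ is a constant speed geodesic and $\sum_{e\in E_x}m(e)f_e'(0)=0$ at each vertex $x$. Here $E_x$ is the set of oriented edges leaving $x$. We use the same letter for a map and its lift to the universal cover of $S$. The subgradient inequality shows that $\psi\circ f$ is subharmonic on the vertices of $\wt X$ for every convex function $\psi$ on $\HH$.

\begin{theorem}[{\cite[Sections 2--4]{KT}}]\label{thm:KT}
If $\iota$ is $\pi_1$-surjective, then for each $G$ there is a unique harmonic map $f_G\simeq\iota$, and it minimizes $E_G$ in its homotopy class. The function $[G]\mapsto E_G(f_G)$ is proper on $\Tc(S)$ and strictly convex along Weil--Petersson geodesics. Its derivative along a trace-free, divergence-free symmetric tensor $Q$ is $\sum_em(e)\int_0^1Q(f_{G,e}',f_{G,e}')\,dt$.
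\end{theorem}

The \emph{energy measure} $\mu$ of $f$ is the measure on $S$ of mass $E_G(f)/2$ given by
\[
\int\psi\,d\mu:=\frac12\sum_em(e)\int_0^1\psi(f_e(t))\,\|f_e'(t)\|^2\,dt .
\]
The \emph{Berezin transform} of a finite measure $\nu$ on $(S,G)$, lifted to $\HH$, is
\[
\Bc\nu(p):=\frac1{4\pi}\int_{\HH}\frac{d\nu(q)}{\cosh^4(d(p,q)/2)} .
\]
We identify a function $u$ with the measure $u\,dA$. The kernel has integral $1$ and depends only on the distance. Hence $\Bc$ preserves total mass on $S$, fixes the constants and commutes with $\Delta$.

\subsection{The invariance principle}
We regard a random walk as a continuous path crossing one edge per unit time.

\begin{definition}\label{def:IP}
Let $Y_n$ be infinite, connected, locally finite weighted graphs. Proper continuous maps $\iota_n:Y_n\to\HH$ satisfy the \emph{invariance principle} if the following hold.
\begin{itemize}
\item[(I1)] Every point of $\HH$ is the limit of $\iota_n(x_n)$ for some vertices $x_n$. For each compact set $K$, the largest diameter of an edge image meeting $K$ tends to $0$.
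\item[(I2)] Whenever $\iota_n(x_n)\to p$, the walks $Z_n$ from $x_n$ can be coupled with a Brownian motion $W$ from $p$, and with random increasing homeomorphisms $\theta_n$ of $[0,\infty)$, so that
$\sup_{t\le T}d\big(\iota_n(Z_n(\theta_n(t))),W(t)\big)\to0$ in probability for every $T$.
\end{itemize}
Maps $X_n\to(S,G)$ satisfy it if their lifts $\wt X_n\to\HH$ do.
\end{definition}

The \emph{exit point} from a set is the image of the first vertex of the walk whose image lies outside that set.

\begin{lemma}\label{lem:exit}
Assume \textup{(I1)}.
\begin{itemize}
\item[(a)] If \textup{(I2)} holds and $\iota_n(x_n)\to p$, then the exit point from a disk containing $p$ converges in law to the harmonic measure seen from $p$.
\item[(b)] Suppose that for every $r>0$, and whenever $\iota_n(x_n)\to p$, the exit point from $B(\iota_n(x_n),r)$ converges in law to the uniform measure on $\partial B(p,r)$. Then \textup{(I2)} holds.
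\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because Brownian motion leaves a closed disk immediately after it first hits the boundary. For (b), stop the walk each time it exits the ball of radius $r$ about the previous stopping point. By the Markov property, the first $k$ stopping points converge in law to those of $W$. Couple them, and let $\theta_n$ match the stopping times. Up to the $k$-th stopping time, the two paths are within $2r+o(1)$ of each other with probability tending to $1$. The stopping times of $W$ tend to infinity, so a diagonal argument with $k\to\infty$ and $r\to0$ gives (I2).
\end{proof}

\subsection{The dual polyhedron}
Regard $\HH$ as the upper sheet of $\langle p,p\rangle=-1$ in $\R^{2,1}$, and let $J$ be the rotation by $\pi/2$ in its tangent planes. Along a geodesic edge, $Jh_e'$ is a constant vector of $\R^{2,1}$. Suppose that $X$ fills $S$, and let $(h,G_X)$ be the optimal pair. For a face $F$ of $\wt X$, let $C_F\subset\HH$ be the convex hull of $h(\partial F)$. Let $F_+(e)$ and $F_-(e)$ be the faces to the left and to the right of an oriented edge $e$.

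\begin{lemma}\label{lem:potential}
There is a $\pi_1(S)$-equivariant map $F\mapsto\phi_F\in\R^{2,1}$ such that:
\begin{itemize}
\item[(P1)] $\phi_{F_+(e)}-\phi_{F_-(e)}=m(e)Jh_e'$ for every edge $e$;
\item[(P2)] the sets $C_F$ cover $\HH$, and $u(p):=\min_F(-\langle\phi_F,p\rangle)$ equals $-\langle\phi_F,p\rangle$ on $C_F$;
\item[(P3)] $(2-\Delta)u=2\mu$, where $\mu$ is the energy measure of $h$.
\end{itemize}
\end{lemma}

We call $u$ the \emph{potential} of $X$. It descends to $S$ and is positive by (P3). When $h$ is an embedding, $\phi$ is Lam's dual polyhedron \cite{Lam}. In general $h$ may collapse parts of $X$, so we prove the lemma in the Appendix.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:uniform}}
We use three propositions, proved in Sections \ref{sec:conv}, \ref{sec:lower} and \ref{sec:walk} respectively. Recall that for hyperbolic metrics $G$ and $G'$, the harmonic map $(S,G)\to(S,G')$ homotopic to the identity is a diffeomorphism \cite{SY}.

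\begin{proposition}\label{prop:harm}
Let $\iota_n$ be as in Theorem \ref{thm:conv}, and let $G_n'\to G'$ be smoothly convergent hyperbolic metrics. Let $f_n:X_n\to(S,G_n')$ be the harmonic map homotopic to $\iota_n$, and $w:(S,G)\to(S,G')$ the harmonic map homotopic to the identity. Then $\sup d(f_n,w\circ\iota_n)\to0$ on the universal cover. For every continuous symmetric $2$-tensor $Q$,
\begin{equation}\label{eq:stress}
\sigma_n(Q):=\frac{\sum_em(e)\int_0^1Q(f_{n,e}',f_{n,e}')\,dt}{E_{G_n'}(f_n)}\longrightarrow\frac{\int_S\tr_G(w^*Q)\,dA_G}{\int_S\|dw\|^2\,dA_G}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:berezin}
If $X$ fills $S$ and $\mu$ is the energy measure of the optimal map, then
\[
\log\kappa(X)\le\frac1A\int_S\log\Bc\mu\;dA .
\]
\end{proposition}

\begin{proposition}\label{prop:walk}
Let $X_n$ fill surfaces $S_n$, with lifted optimal maps $h_n:\wt X_n\to\HH$ and potentials $u_n$. Suppose that $u_n\,dA\to dA$ vaguely on $\HH$, or that $\Bc u_n\to1$ in $L^1(B(p_0,1))$. Then $h_n$ satisfies the invariance principle.

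Moreover, let $K$ be compact. For large $n$, the vector $\phi_F$ is future timelike whenever $C_F$ meets $K$; let $h_n^*(F)\in\HH$ be its normalization. Uniformly over the edges whose images meet $K$,
\begin{equation}\label{eq:duallength}
\ell_e^*:=d\big(h_n^*(F_+(e)),h_n^*(F_-(e))\big)\le(1+o(1))\,m(e)\ell_e .
\end{equation}
\end{proposition}

In the rest of this section we scale the weights so that $\Ec(X)=2A$. Then $\Bc\mu\,dA/A$ is a probability measure and $\Dc(X)=-\log\kappa(X)$. By Proposition \ref{prop:berezin}, the relative entropy of $dA/A$ with respect to this measure is at most $\Dc(X)$. Pinsker's inequality gives $A^{-1}\int_S|\Bc\mu-1|\,dA\le\sqrt{2\Dc(X)}$. By (P3) we have $\Bc u-1=2(2-\Delta)^{-1}(\Bc\mu-1)$. The operator $2(2-\Delta)^{-1}$ preserves positivity and integrals, so it is a contraction of $L^1(S)$. Therefore
\begin{equation}\label{eq:L1}
\frac1A\int_S|\Bc u-1|\,dA\le\sqrt{2\Dc(X)} .
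\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
For $p\in S_n$, let $I_n(p)$ be the integral of $|\Bc u_n-1|$ over the unit ball in $\HH$ about a lift of $p$. By \eqref{eq:L1}, the mean of $I_n$ is at most $2\pi(\cosh1-1)\sqrt{2\Dc(X_n)}\le5\sqrt{\Dc(X_n)}$. Put $\Omega_n=\{I_n\le\Dc(X_n)^{1/4}\}$, and apply Markov's inequality and Proposition \ref{prop:walk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:conv}, each of the three conditions implies $[G_n]\to[G]$. Choose $G_n\to G$ smoothly, and choose developing maps of $G_n$ which converge to a developing map of $G$.

(iii) $\Rightarrow$ (ii). We have $\Dc(X_n)+\Dc(X_n^*)=\log\big(\Ec(X_n)\Ec(X_n^*)/(2A)^2\big)$, and both defects are positive by Theorem \ref{thm:ineq}.

(ii) $\Rightarrow$ (i). The injectivity radii of $G_n$ are bounded below, so \eqref{eq:L1} gives $\Bc u_n\to1$ in $L^1(B(p_0,1))$. By Proposition \ref{prop:walk} and the convergence of the developing maps, $h_n$ satisfies the invariance principle on $(S,G)$.

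(i) $\Rightarrow$ (iii). Apply Proposition \ref{prop:harm} with $G_n'=G_n$, so that $f_n=h_n$ and $w$ is the identity. Taking $Q=\psi G$ shows that the energy measures $\mu_n$ converge to $dA_G$. By (P3), the measures $u_n\,dA_{G_n}$ have mass $A$ and every weak limit solves $(2-\Delta)u=2$. So they converge to $dA_G$. Apply Proposition \ref{prop:walk} with a set $K$ containing a fundamental domain of each $G_n$. By equivariance, $h_n^*$ is defined on all faces and \eqref{eq:duallength} holds for all edges. Joining adjacent faces by geodesics gives a map $X_n^*\to(S,G_n)$ homotopic to the inclusion. Hence
\[
\Ec(X_n^*)\le\sum_e\frac{(\ell_e^*)^2}{m(e)}\le(1+o(1))\sum_em(e)\ell_e^2=(1+o(1))\,2A .
\]
Together with $\Ec(X_n)\Ec(X_n^*)>(2A)^2$, this is (iii).

Finally, \eqref{eq:dirichlet} follows from \eqref{eq:stress} with $Q=d\psi\otimes d\psi$, because the edges shrink and $\Ec(X_n)/\kappa(X_n)\to2A$.
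\end{proof}

\section{Convergence of harmonic maps and optimal metrics}\label{sec:conv}

\begin{proof}[Proof of Proposition \ref{prop:harm}]
\emph{Step 1: convergence of the maps.}
Let $M_n$ be the maximum over the vertices of $\wt X_n$ of the $G_n'$-distance between $f_n(x)$ and $w(\iota_n(x))$. Suppose that $M_n\ge M>0$ along a subsequence. By equivariance, we may assume that the maximum is attained at $x_n$ with $\iota_n(x_n)\to p$.

Let $s_n$ be the signed $G_n'$-distance to the perpendicular bisector of $w(\iota_n(x_n))$ and $f_n(x_n)$, positive at $f_n(x_n)$. Put $\psi_n=s_n\circ w$. Then $s_n(f_n(x_n))=M_n/2$ and $\psi_n(\iota_n(x_n))=-M_n/2$. The functions $\psi_n$ are uniformly Lipschitz, so there is $r>0$ such that, for large $n$,
\begin{equation}\label{eq:psirange}
-M_n<\psi_n\le-M/6\quad\text{on }B(p,2r).
\end{equation}
Let $y_n$ be the first vertex of the walk from $x_n$ whose image under $\iota_n$ is outside $B(p,r)$. The function $s_n^+=\max(s_n,0)$ is the distance to a half-plane, and so is convex. By subharmonicity and \eqref{eq:psirange},
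\[
M_n/2\le\mathbb E\,s_n^+(f_n(y_n))\le\mathbb E\big(\psi_n(\iota_n(y_n))+M_n\big)^+=\mathbb E\,\psi_n(\iota_n(y_n))+M_n .
\]
That is, $\psi_n(\iota_n(x_n))\le\mathbb E\,\psi_n(\iota_n(y_n))$. By Lemma \ref{lem:exit}(a), the mean of $\psi_n$ over $\partial B(p,r)$ is at least $\psi_n(p)-o(1)$.

On the other hand, $\nabla^2s_n=\tanh(s_n)(G_n'-ds_n^2)$, and the tension of $w$ relative to $G_n'$ tends to $0$ uniformly. Hence
\[
\Delta_G\psi_n=\tanh(\psi_n)\big(\|dw\|^2-\|d\psi_n\|^2\big)+o(1).
\]
The expression in parentheses is at least the square of the smaller singular value of $dw$, which is bounded below. By \eqref{eq:psirange}, $\Delta_G\psi_n\le-c<0$ on $B(p,2r)$ for large $n$. This contradicts the lower bound on the mean. So $M_n\to0$, and by (I1) the convergence is uniform on the edges as well.

\emph{Step 2: convergence of $\sigma_n$.}
The $\sigma_n$ are nonnegative tensor-valued measures with $\sigma_n(G_n')=1$. Let $\sigma$ be a subsequential weak limit, and lift everything to the universal cover. Let $H$ be a $G$-harmonic function there, put $H'=H\circ w^{-1}$, and let $\psi$ be a smooth compactly supported function. Choose a disk $B$ whose interior contains $w^{-1}(\operatorname{supp}\psi)$.

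Let $H_n$ be discrete harmonic at the vertices mapped into $B$ by $\iota_n$, equal to $H\circ\iota_n$ at the other vertices, and linear on the edges. By Lemma \ref{lem:exit}(a) and Step 1, $H_n-H'\circ f_n\to0$ uniformly on the edges whose $f_n$-images meet $\operatorname{supp}\psi$. Since $f_n$ is harmonic, integration by parts gives
\[
\sum_em(e)\int_0^1\Phi'\,(\psi\circ f_n)'\,dt=-\sum_em(e)\int_0^1\Phi\,\nabla^2\psi(f_n',f_n')\,dt
\]
for every continuous $\Phi$ on $\wt X_n$ which is $C^1$ on the edges. The left side vanishes for $\Phi=H_n$. For $\Phi=H'\circ f_n$ it equals $E_{G_n'}(f_n)\,\sigma_n(dH'\,d\psi)$, where the product is symmetric. Subtracting and letting $n\to\infty$, we get $\sigma(dH'\,d\psi)=0$.

Pull $\sigma$ back by $w$, and let $z=x^1+ix^2$ be a global holomorphic coordinate for $G$. We have shown that $\sigma(dz\,d\psi)=0$ and $\sigma(z\,dz\,d\psi)=0$ for all complex test functions $\psi$. Replacing $\psi$ by $z\psi$ in the first identity gives $\sigma(\psi\,dz^2)=0$. Thus $\sigma=a\,(\partial_1^2+\partial_2^2)$ for a scalar measure $a$. The first identity now says that $a$ is a constant multiple of Lebesgue measure. So the original $\sigma$ is a multiple of $Q\mapsto\int\tr_G(w^*Q)\,dA_G$, and $\sigma(G')=1$ determines the constant.
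\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\mathcal F_n$ be the function on $\Tc(S)$ given by Theorem \ref{thm:KT} for $X_n$. Let $\mathcal F([G'])=\int_S\|dw\|^2dA_G$, with $w$ as above. The derivative of $\mathcal F$ along $Q$ is $\int_S\tr_G(w^*Q)\,dA_G$. The function $\mathcal F$ is strictly convex along Weil--Petersson geodesics \cite[Theorem 3.2.1]{Yam}. Its minimum is at $[G]$, since $\|dw\|^2$ is at least twice the Jacobian.

Suppose that the Weil--Petersson distance from $[G]$ to $[G_n]$ is at least $\e$ along a subsequence. We may take $\e$ smaller than the injectivity radius of $\Tc(S)$ at $[G]$. Join $[G]$ to $[G_n]$ by a geodesic \cite{Wol}. Let $[G_n']$ be its point at distance $\e$ from $[G]$, and $Q_n$ its unit tangent there. Since $\mathcal F_n$ is convex and is minimal at $[G_n]$, we have $d\mathcal F_n(Q_n)\le0$, that is, $\sigma_n(Q_n)\le0$.

After passing to a subsequence and choosing representatives, $(G_n',Q_n)\to(G',Q)$ smoothly. Here $Q$ is the outward tangent of a geodesic from $[G]$ to $[G']$. By \eqref{eq:stress} we obtain $d\mathcal F(Q)\le0$, which contradicts strict convexity. Hence $[G_n]\to[G]$. The last assertion is Proposition \ref{prop:harm} with $G_n'=G_n$.
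\end{proof}

\section{Lower bounds for the energy}\label{sec:lower}

\subsection{Periods and spanning trees}
For integer weights, the existence of $\ent(X)$ and its independence of the tower are Lyons's theorem on locally convergent multigraphs \cite[Section 3]{Ly}. Scaling gives the case of rational weights. The general case follows because $N_k^{-1}\log\tau(X^{(k)})$ is $1$-Lipschitz in each $\log m(e)$.

Fix a hyperbolic metric on $S$. The genus $g_k$ of $S^{(k)}$ satisfies $g_k-1=N_k(g-1)$, and the injectivity radius of $S^{(k)}$ tends to infinity. Identify $H^1(S^{(k)};\R)$ with the space of harmonic $1$-forms, with the $L^2$ inner product. Determinants of quadratic forms are taken relative to this inner product.

Give the $1$-cochains of $X^{(k)}$ the squared norm $\sum_em(e)\omega(e)^2$. A cocycle is \emph{harmonic} if it is orthogonal to the coboundaries. For a cohomology class $\alpha$, let $P_k(\alpha)$ be the least squared norm of a cocycle representing it. The minimum is attained by the harmonic cocycle. The next formula is known; see \cite{BHN,LLY}.

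\begin{lemma}\label{lem:det}
We have
\[
\det P_k=\frac{\tau((X^{(k)})^*)}{\tau(X^{(k)})}\prod_{e\in E(X^{(k)})}m(e).
\]
Consequently $(\det P_k)^{1/(2g_k)}\to\kappa(X)$.
\end{lemma}

\begin{proof}
The lattice $H^1(S^{(k)};\mathbb Z)$ has covolume $1$, because the intersection form is unimodular and the Hodge star has determinant $1$. This lattice is the quotient of the integral cocycles by the integral coboundaries. So $\det P_k$ is the ratio of the Gram determinants of those two lattices. For the coboundaries, the matrix-tree theorem gives $\tau(X^{(k)})$. The cocycles are the cycles of the dual graph. By the cycle form of the same theorem, their Gram determinant is $\sum_{T^*}\prod_{e^*\notin T^*}m(e)$, summed over dual spanning trees. This is $\tau((X^{(k)})^*)\prod_em(e)$.
\end{proof}

If $f\simeq\iota$ and $\alpha$ is a harmonic form on $S^{(k)}$, then $e\mapsto\int_{f(e)}\alpha$ is a cocycle representing $\alpha$.

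\subsection{Proof of Theorem \ref{thm:ineq}}
Let $\alpha_1,\dots,\alpha_{2g_k}$ be an orthonormal basis which diagonalizes $P_k$, with $P_k(\alpha_i)=\lambda_i$. Let $\omega_i$ be the harmonic cocycle representing $\alpha_i/\sqrt{\lambda_i}$. The $\omega_i$ are orthonormal, and
\[
\sqrt{\lambda_i}=\sum_{e\in E(X^{(k)})}m(e)\,\omega_i(e)\int_{f(e)}\alpha_i .
\]
Put $r_k(e)=\sum_i\omega_i(e)^2$ and $s_k(e)=\sum_i(\int_{f(e)}\alpha_i)^2$. Thus $r_k(e)$ is the maximum of $\omega(e)^2$ over unit harmonic cocycles, and $s_k(e)$ is the maximum of $(\int_{f(e)}\alpha)^2$ over unit harmonic forms. Both are invariant under deck transformations. The inequality of arithmetic and geometric means and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:finite}
2g_k(\det P_k)^{1/(4g_k)}\le\sum_i\sqrt{\lambda_i}\le N_k\sum_{e\in E}m(e)\sqrt{r_k(e)s_k(e)} .
\end{equation}

Lift the maximizers to the universal cover. Along a subsequence they converge locally to a harmonic cocycle on $\wt X$ and to a harmonic form on $\HH$. Both limits have norm at most $1$, because the injectivity radii tend to infinity. So $\limsup r_k(e)\le r(e)$ and $\limsup s_k(e)\le s(e)$, where $r(e)$ and $s(e)$ are the corresponding maxima on the universal cover.

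Square-summable harmonic cocycles on $\wt X$ are the differentials of harmonic functions of finite energy. Therefore $r(e)=R^F(e)-R^W(e)$; see \cite[Chapter 9]{LP}. The sum $\sum_{e\in E}m(e)r(e)$ is the von Neumann dimension of this space. It is the first $L^2$-Betti number of $S$, namely $2g-2$ \cite[Chapter 1]{Lu}.

To compute $s(e)$, place the endpoints of $f(e)$ at $0$ and $\tanh(\ell_e/2)$ in the Poincar\'e disk. The differentials of $\operatorname{Re}z^j/\sqrt{\pi j}$ and $\operatorname{Im}z^j/\sqrt{\pi j}$ form an orthonormal basis of the $L^2$ harmonic forms. Hence
\[
s(e)=\sum_{j\ge1}\frac{\tanh^{2j}(\ell_e/2)}{\pi j}=\frac2\pi\log\cosh\frac{\ell_e}2\le\frac{\ell_e^2}{4\pi},
\]
with strict inequality when $\ell_e>0$. Dividing \eqref{eq:finite} by $N_k$ and letting $k\to\infty$, we obtain
\begin{equation}\label{eq:master}
(2g-2)\sqrt{\kappa(X)}\le\sum_{e\in E}m(e)\sqrt{r(e)s(e)} .
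\end{equation}
By Cauchy--Schwarz, $(2g-2)\kappa(X)\le\sum_em(e)s(e)$. This is \eqref{eq:logcosh}, and it implies $\Dc(X)>0$. For the optimal pair, \eqref{eq:master} also gives
\[
\sum_em(e)\frac{\ell_e}{\sqrt{\Ec(X)}}\sqrt{\frac{r(e)}{2g-2}}\ge e^{-\Dc(X)/2}.
\]
So the left side of \eqref{eq:lengths} is at most $2-2e^{-\Dc(X)/2}\le\Dc(X)$. Graphs of arbitrarily small defect are constructed in Section \ref{sec:voronoi}. \qed

\subsection{Proof of Proposition \ref{prop:berezin}}
Use the metric $G_X$, and lift $h$ and $\mu$ to $S^{(k)}$. Define quadratic forms on the harmonic $1$-forms by
\[
T_k(\alpha)=\sum_em(e)\int_0^1\alpha(h_e')^2\,dt,\qquad
M_k(\alpha)=\frac{T_k(\alpha)+T_k(*\alpha)}2=\int\|\alpha\|^2\,d\mu .
\]
We have $P_k\le T_k$, and $\log\det$ is concave. Therefore $\det P_k\le\det T_k\le\det M_k$.

Identify harmonic forms with holomorphic forms by taking real parts, and transport the norms accordingly. Since $M_k$ is invariant under $*$, it becomes a positive Hermitian form on a space of complex dimension $g_k$. Its real determinant is the square of its complex determinant.

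Let $\beta_k(p)$ be the maximum of $\|\alpha(p)\|^2$ over unit holomorphic forms, and let $\alpha_p$ attain it. The reproducing property gives $\tr L=\int\langle L\alpha_p,\alpha_p\rangle\beta_k(p)\,dA(p)$ for every operator $L$. In particular $\int_{S^{(k)}}\beta_k\,dA=g_k$. Take $L=\log M_k$ and apply Jensen's inequality to the spectral measure of $\alpha_p$. As $\beta_k(p)$ and $M_k(\alpha_p)$ are invariant under deck transformations, we get
\begin{equation}\label{eq:jensen}
\frac1{2N_k}\log\det P_k\le\int_S\beta_k(p)\log M_k(\alpha_p)\,dA(p).
\end{equation}

In the Poincar\'e coordinate $z$ centered at $p$, the disk $\{|z|<t_k\}$ embeds in $S^{(k)}$, where $t_k\to1$. Write $\alpha_p=a_k(z)\,dz$ with $a_k(0)>0$. Then $\beta_k(p)=a_k(0)^2/4$, and
\begin{equation}\label{eq:peak}
\pi t_k^2\,a_k(0)^2+\int_{|z|<t_k}|a_k-a_k(0)|^2\,dx^1dx^2=\int_{|z|<t_k}|a_k|^2\,dx^1dx^2\le1 .
\end{equation}
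So $\beta_k\le1/(4\pi t_k^2)$. The mean of $\beta_k$ is $g_k/(N_kA)>1/(4\pi)$. Hence $\beta_k\to1/(4\pi)$ in $L^1(S)$, and almost everywhere after passing to a subsequence.

At a point $p$ of convergence, \eqref{eq:peak} shows that $a_k\to1/\sqrt\pi$ locally uniformly. Thus $\|\alpha_p(q)\|^2$ converges locally uniformly to $(4\pi)^{-1}\cosh^{-4}(d(p,q)/2)$. This limit has integral $1$, so no mass of $\|\alpha_p\|^2dA$ escapes to infinity. By the sub-mean value inequality, there is $C$ independent of $k$ such that $\int_U\|\alpha\|^2d\mu\le C\int_{U'}\|\alpha\|^2dA$ for all holomorphic $\alpha$. Here $U$ is any Borel set and $U'$ is its $1$-neighborhood. It follows that $M_k(\alpha_p)\le C$ everywhere, and that $M_k(\alpha_p)\to\Bc\mu(p)$ almost everywhere.

The left side of \eqref{eq:jensen} tends to $(g-1)\log\kappa(X)$. By Fatou's lemma applied to $\beta_k\log(C/M_k(\alpha_p))$, the upper limit of the right side is at most $(4\pi)^{-1}\int_S\log\Bc\mu\,dA$. \qed

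\section{Convergence of the random walks}\label{sec:walk}

This section proves Proposition \ref{prop:walk}. Lemma \ref{lem:dirichlet} below is a hyperbolic counterpart of the convergence theorems in \cite{GJN,BCLR}. We give a direct proof which allows degenerate faces. All errors $o(1)$ are uniform on compact subsets of $\HH$.

\subsection{Convergence of the polyhedra}

\begin{lemma}\label{lem:moments}
If $\Bc u_n\to1$ in $L^1(B(p_0,1))$, then $u_n\,dA\to dA$ vaguely.
\end{lemma}

\begin{proof}
In the Poincar\'e disk centered at $p_0$, put $\nu_n=(4\pi)^{-1}(1-|z|^2)^2u_n\,dA$. Then
\[
\Bc u_n(\zeta)=(1-|\zeta|^2)^2\int\frac{d\nu_n(z)}{|1-\bar\zeta z|^4}.
\]
So the positive measures $\nu_n$ have bounded mass. Any weak limit $\nu$ on the closed disk satisfies $\int|1-\bar\zeta z|^{-4}d\nu=(1-|\zeta|^2)^{-2}$ for $\zeta$ near $0$. Normalized Lebesgue measure, which corresponds to $u=1$, satisfies the same identity. Expanding in $\zeta$ and $\bar\zeta$ shows that the two measures have the same moments $\int z^a\bar z^b$. Hence they are equal.
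\end{proof}

We may now assume that $u_n\,dA\to dA$. By (P3), the energy measures converge as distributions, so they are locally bounded.

Extend $u_n$ to the open future cone as a homogeneous function of degree one. By (P2), the extension is concave and has the supergradient $-\langle\phi_F,\cdot\rangle$ at each point of $C_F$. These concave functions converge as distributions, and hence locally uniformly, to $\sqrt{-\langle x,x\rangle}$. The limit is smooth, with differential $-\langle p,\cdot\rangle$ at $p\in\HH$. Supergradients therefore converge locally uniformly \cite[Theorem 24.5]{Roc}. Using also that $C_F$ is connected, we obtain for each compact $K$
\begin{equation}\label{eq:close}
\sup\big\{|\phi_F-p|:\ C_F\cap K\ne\emptyset,\ p\in C_F\big\}\longrightarrow0,
\end{equation}
where $|\cdot|$ is a Euclidean norm on $\R^{2,1}$. Since the sets $C_F$ cover $\HH$, this proves (I1). It also shows that $h_n^*(F)$ is defined and lies within $o(1)$ of every point of $C_F$.

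Let $p\in h_n(e)$. By \eqref{eq:close} and (P1), the segment from $\phi_{F_-(e)}$ to $\phi_{F_+(e)}$ lies within $o(1)$ of $p$, and its displacement is $m(e)Jh_{n,e}'\in T_p\HH$. The differential at $p$ of the radial projection to $\HH$ is the identity on $T_p\HH$. This gives \eqref{eq:duallength}. For any smooth function $\psi$ it also gives
\begin{equation}\label{eq:CR}
\psi(h_n^*(F_+(e)))-\psi(h_n^*(F_-(e)))=m(e)\big(d\psi_p(Jh_{n,e}')+o(1)\ell_e\big).
\end{equation}

\subsection{The Dirichlet problem}

\begin{lemma}\label{lem:dirichlet}
Let $H$ be harmonic on $\HH$, and let $V_n$ be sets of vertices mapped by $h_n$ into a fixed compact set $K$. Let $H_n$ be discrete harmonic on $V_n$ and equal to $H\circ h_n$ elsewhere. Then $v_n:=H_n-H\circ h_n$ tends to $0$ uniformly.
\end{lemma}

\begin{proof}
Write $dv(e)=v(e_1)-v(e_0)$. All sums run over the edges with an endpoint in $V_n$, so that $\sum m(e)\ell_e^2$ is bounded.

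Let $H^*$ be the harmonic conjugate of $H$, with $dH^*\circ J=dH$. Put
\[
\vartheta(e)=H^*(h_n^*(F_+(e)))-H^*(h_n^*(F_-(e))).
\]
The sum of $\vartheta$ over the edges leaving a vertex of $V_n$ telescopes to $0$. Hence $\sum\vartheta\,dv_n=0$. Also $\sum m\,dH_n\,dv_n=0$, and \eqref{eq:CR} gives $\vartheta(e)=m(e)(d(H\circ h_n)(e)+o(1)\ell_e)$. Therefore
\[
\sum m\,(dv_n)^2=-\sum m\,d(H\circ h_n)\,dv_n\le o(1)\sum m\,\ell_e\,|dv_n| .
\]
By Cauchy--Schwarz, $\sum m\,(dv_n)^2\to0$. By Cauchy--Schwarz again and \eqref{eq:duallength},
\begin{equation}\label{eq:BV}
\sum|dv_n(e)|\,\ell_e^*\longrightarrow0 .
\end{equation}

Suppose that $v_n(x_n)\ge2\e>0$ along a subsequence; the opposite sign is handled by replacing $H$ with $-H$. Choose $\eta>0$ so that $H$ varies by at most $\e$ within distance $\eta$ of any point of $K$. By the maximum principle, there is a path from $x_n$ to a vertex outside $V_n$ along which $H_n\ge H_n(x_n)$. On this path $v_n\ge\e$ as long as the image stays in $B(h_n(x_n),\eta)$, whereas $v_n=0$ at its end. So there is a path $\gamma$ on which $v_n\ge\e$ and whose image has diameter at least $\eta-o(1)$.

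For $0<t<\e$, let $U\subset V_n$ be the component of $\{v_n>t\}$ containing $\gamma$. The graph $\wt X_n$ has one end. Let $U'$ be the complement of the infinite component of $\wt X_n\setminus U$. Then $U'$ is finite and connected, and its complement is connected. By planar duality, the edges leaving $U'$ are dual to a cycle of faces. Each of these edges joins $\{v_n>t\}$ to $\{v_n\le t\}$.

Convex functions of $h_n$ are subharmonic, so $h_n(U')$ lies in the convex hull of the images of the outer endpoints of these edges. Each such image is within $o(1)$ of $h_n^*(F)$ for a face $F$ of the cycle. Comparing diameters, we find for large $n$, uniformly in $t$,
\[
\frac\eta2\le\sum_{e:\ \min_ev_n\le t<\max_ev_n}\ell_e^* .
\]
Integrating over $0<t<\e$ contradicts \eqref{eq:BV}.
\end{proof}

To finish the proof of Proposition \ref{prop:walk}, let $h_n(x_n)\to p$. Apply the lemma to the set of vertices mapped into $B(h_n(x_n),r)$. By (I1), every limit law of the exit point is carried by $\partial B(p,r)$. By the lemma, it integrates each harmonic function $H$ to $H(p)$. Taking $H=\operatorname{Re}z^j$ and $H=\operatorname{Im}z^j$ in the disk centered at $p$ shows that this law is uniform. Lemma \ref{lem:exit}(b) now gives (I2). \qed

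\section{Examples}\label{sec:ex}

\subsection{Voronoi graphs}\label{sec:voronoi}
Take a finite $\e$-dense subset of $(S,G)$, with $\e$ smaller than the injectivity radius, and let $X$ be its Voronoi graph. Let $\ell_e$ be the length of an edge, and $\ell_e^*$ the distance between the two adjacent centers in $\HH$. Put $m(e)=2\sinh(\ell_e^*/2)/\ell_e$.

On each cell, let $u$ be the hyperbolic cosine of the distance to the center. Then $\Delta u=2u$, and the outer normal derivative of $u$ along $e$ is $\sinh(\ell_e^*/2)$. By the divergence theorem,
\[
\sum_e\frac{(\ell_e^*)^2}{m(e)}\le\sum_em(e)\ell_e^2=\sum_e2\ell_e\sinh\frac{\ell_e^*}2=2\int_Su\,dA\le2A\cosh\e .
\]
So both $\Ec(X)$ and $\Ec(X^*)$ are at most $2A\cosh\e$. Hence $\Dc(X)+\Dc(X^*)\le2\log\cosh\e\le\e^2$, which proves the sharpness claimed in Theorem \ref{thm:ineq}.

\subsection{Subdivisions of a triangulation}
Make each face of a triangulation of $S$ a unit equilateral triangle. This defines a Riemann surface; let $G$ be its uniformizing metric. Divide each face into $n^2$ equilateral triangles, and let $X_n$ be the resulting graph with unit weights.

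Away from the original vertices, $X_n$ is locally the triangular lattice. Brownian motion does not hit these vertices, so Donsker's theorem and conformal invariance give (I2) at every other starting point. At an original vertex, first run the walk until it leaves a small disk. Thus the invariance principle holds, and Theorem \ref{thm:conv} shows that the optimal metrics of these unweighted graphs converge to $G$.

\subsection{The Klein quartic}
Let $X$ be the regular triangulation of degree $7$ of the Klein quartic, with unit weights. Here $g=3$ and $|E|=84$. The edge lengths of $X$ and of its dual satisfy
\[
\cosh\frac\ell2=\frac{\cos(\pi/3)}{\sin(\pi/7)},\qquad\cosh\frac{\ell^*}2=\frac{\cos(\pi/7)}{\sin(\pi/3)} .
\]
Applying \eqref{eq:logcosh} to both graphs gives
\[
1.890<\frac{\pi}{42\log\cosh(\ell^*/2)}\le\kappa(X)\le\frac{42\log\cosh(\ell/2)}{\pi}<1.897 .
\]
So the inequality determines the conductivity of this coarse graph to within half a percent.

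\appendix

\section{Construction of the dual polyhedron}

We prove Lemma \ref{lem:potential}. The first step recovers Lam's theorem \cite{Lam} for triangulations.

\emph{Step 1: $X$ is a simplicial triangulation.}
By Colin de Verdi\`ere's theorem \cite{CdV}, $h$ is an embedding onto a geodesic triangulation. Harmonicity says that the vectors $m(e)Jh_e'$ sum to zero around each vertex. So (P1) defines $\phi$ on the faces of $\wt X$, up to a common translation.

Put $u=-\langle\phi_F,\cdot\rangle$ on each triangle $C_F$. By (P1), $u$ is continuous, and its homogeneous extension is piecewise linear and concave across each edge. It is therefore concave, which gives (P2). Linear functions on $\HH$ satisfy $\nabla^2u=uG_X$. Hence, as distributions,
\begin{equation}\label{eq:hess}
\nabla^2u-uG_X=-\sum_em(e)\ell_e\;n_e\otimes n_e\,ds_e,
\end{equation}
where $n_e$ is the unit normal and $ds_e$ is arc length on $h(e)$. The trace of \eqref{eq:hess} is (P3).

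It remains to make $\phi$ equivariant. Let $u_0$ be the solution of $(2-\Delta)u_0=2\mu$ on $S$. The function $v=u-u_0$ on $\HH$ satisfies $\Delta v=2v$, so it is smooth. The tensor $b=\nabla^2v-vG_X$ descends to $S$ by \eqref{eq:hess}, and it is trace-free. It is divergence-free because $\operatorname{div}\nabla^2v=d\Delta v-dv=dv$. Thus $b$ is orthogonal to $\nabla^2u_0-u_0G_X$. Pairing $b$ with \eqref{eq:hess}, we get
\[
\int_S\|b\|^2dA=\sum_em(e)\int_0^1b(h_e',h_e')\,dt=0,
\]
by Theorem \ref{thm:KT} and the optimality of $G_X$. So $b=0$, and $v$ is the restriction of a linear function. After a translation of $\phi$ we have $u=u_0$, and then $\phi$ is equivariant.

\emph{Step 2: the general case.}
The second barycentric subdivision of the cell decomposition is a simplicial triangulation. Give each of the four pieces of an edge $e$ of $X$ the weight $4m(e)$, and give all other edges the weight $\e$. Let $(h^\e,G^\e)$ be the optimal pair of this graph, and let $\phi^\e$, $u^\e$ be given by Step 1.

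Extending $h$ to the subdivision shows that $E_{G^\e}(h^\e|_X)\le\Ec(X)+O(\e)$. By properness and uniqueness in Theorem \ref{thm:KT}, we have $[G^\e]\to[G_X]$ as $\e\to0$. With convergent holonomies, we also have $h^\e\to h$ on $\wt X$.

The map $h^\e$ extends to a homeomorphism of the universal cover. It therefore sends each face $F$ of $\wt X$ into the convex hull of $h^\e(\partial F)$. So all edge lengths stay bounded, and the images of faces meeting a given compact set come from a finite set of faces independent of $\e$. In the limit, the sets $C_F$ cover $\HH$.

By (P1), the differences of $\phi^\e$ between adjacent triangles are bounded. As $\phi^\e$ is equivariant and the limiting holonomy fixes no nonzero vector, each $\phi^\e_T$ is bounded. Pass to a convergent subsequence. The jumps across the added edges are $O(\e)$, so the limit takes a single value $\phi_F$ on the triangles of each face $F$. It is equivariant and satisfies (P1).

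The inequalities in (P2) pass to the limit and give $-\langle\phi_F,p\rangle\le-\langle\phi_{F'},p\rangle$ for all $F'$ and all $p\in h(\partial F)$. By linearity they hold on $C_F$, which is (P2). On a compact set, $u^\e$ is the minimum over a fixed finite set of triangles, so $u^\e\to u$ locally uniformly. The energy measures of $h^\e$ converge to $\mu$, and (P3) follows. \qed

\end{document}
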